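\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IF}{\mathcal{IF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bl}{\underline{b}}
\newcommand{\convd}{\overset{\mathcal{D}}{\Longrightarrow}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}

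\begin{document}
\title{Open-end sequential change point detection with optimal delay for a general class of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an open-end monitoring scheme for a general finite-dimensional parameter of a weakly dependent time series. The detector is a penalized likelihood ratio statistic computed from blockwise estimates. It needs neither a long-run variance estimate nor a uniform bound on the linearization error of the estimator. Under the null hypothesis it has a pivotal weak limit, and for independent data it keeps its level at every sample size. For small changes and any asymptotically normal estimator we determine which changes are detected and how quickly. Lower bounds show that the detection boundary and the delay are optimal, including the constant. For fixed changes the optimal logarithmic delay is attained if the estimator is consistent and the data are, for example, independent or generated by a geometrically ergodic Markov chain. Under polynomial mixing the delay is necessarily polynomial, and we identify its exponent. The assumptions are verified for the mean, variance, correlation and quantiles.
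\end{abstract}

\section{Introduction}\label{sec1}

When data arrive one at a time, a structural change should be reported soon after it occurs, and false alarms should be rare. In the framework of Chu et al.\ (1996) a stable training sample of size $m$ is available, and the probability of ever raising a false alarm is kept (asymptotically) below a level $\alpha$ [see Aue and Kirch (2024) for a review]. Dette and G\"osmann (2020) used the likelihood ratio principle to monitor a general parameter $\theta(F)$ in this framework. Their main result is that the resulting detector and its self-normalized version have pivotal limits, and thus give consistent tests of asymptotic level $\alpha$. It concerns a monitoring period proportional to $m$ and a change of fixed size, and it does not address the delay. It also requires that the linearization error of the estimator is negligible uniformly over all subsamples, which is difficult to verify.

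Several authors have improved on parts of this result. Let $\nu\ge m$ be the location and $\Delta$ the size of the change. G\"osmann et al.\ (2021) obtained an open-end scheme for general parameters under an almost sure version of the uniform remainder condition, which is consistent if $m|\Delta|^2\to\infty$. Holmes and Kojadinovic (2021) extended the original detector to an infinite horizon, and Kutta and D\"ornemann (2025) reduced the delay to a small power of $m$. Closest to our aim is the work of Bastian and Kutta (2025) on means and distribution functions. For a weight parameter $\beta\ge 1/2$ their test is consistent if $\nu|\Delta|^2/\log^{2\beta}(e\nu/m)\to\infty$, with delay $O_\Pb(1+|\Delta|^{-2}\log^{2\beta}\nu)$. At the best value $\beta=1/2$ its Brownian approximation is valid only above a threshold depending on the distribution of the data [see also K\"ohne and Mies (2025)]. For the mean of independent data with a known tail bound, delays of order $|\Delta|^{-2}\log(\nu/\alpha)$ were obtained by Maillard (2019), Yu et al.\ (2023) and Tang et al.\ (2026). Saha and Ramdas (2026) derived exact first-order constants for a fixed pair of pre- and post-change distributions, and Bhattacharyya and Ramdas (2026) studied distribution-free detection by conformal martingales.

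In this paper we determine the optimal performance for small changes in a general parameter and attain it with a single procedure. Let $\delta^2=\Delta^\top\Sigma^{-1}\Delta$, where $\Sigma$ is the unknown long-run variance, and define
\begin{equation}\label{H}
H=\log(1/\alpha)+\log(\nu\delta^2)+\log\log(e\nu/m).
\end{equation}
Our main result (Theorem \ref{thm:main}) states that a small change is detected within $\ell\le\infty$ observations, with probability tending to one, as soon as
\[
\frac{\nu\ell}{\nu+\ell}\,\delta^2\ \ge\ (2+\varepsilon)H .
\]
No level $\alpha$ procedure has this property with $2-\varepsilon$ in place of $2+\varepsilon$, even for a Gaussian mean with known variance (Theorem \ref{thm:lower}). In particular, the detection boundary for late changes is $\nu\delta^2=2\log\log(e\nu/m)$. Thus the logarithm in the consistency condition of Bastian and Kutta (2025) becomes an iterated logarithm, the bound on the delay acquires its exact form and constant, and the mean is replaced by any parameter with an asymptotically normal estimator. At the same time the detector converges weakly in the ordinary sense, and no uniform remainder condition is needed. We are not aware of an earlier result of this kind, even for the mean of a dependent series.

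The detector is introduced in Section \ref{sec2}. Section \ref{sec3} treats its level, its delay and the lower bounds. In Section \ref{sec4} the assumptions are checked for several dependence structures and functionals, and Section \ref{sec5} lists limitations and open questions. The proofs are collected in the appendix.

\section{Sequential change point testing}\label{sec2}

Let $\{X_t\}_{t\in\Z}$ be a time series in $\R^d$ with marginal distributions $F_t$, and let $\theta_t=\theta(F_t)\in\R^p$. We wish to test $H_0:\theta_1=\theta_2=\dots$ against
\[
H_1:\ \exists\,\nu\ge m:\quad \theta_1=\dots=\theta_\nu\neq\theta_{\nu+1}=\theta_{\nu+2}=\dots .
\]
As in Dette and G\"osmann (2020), the series is taken to be strictly stationary under $H_0$. We write $\hat\theta_i^j$ for the value of $\theta$ at the empirical distribution of $X_i,\dots,X_j$ (set to $0$ where it is undefined), and assume that it is measurable. The following example explains the construction.

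\begin{example}\label{ex1}
Suppose that the $X_t$ are independent and normal with variance matrix $\Sigma$, and that $\theta$ is the mean. At time $\nu+\ell$ the log-likelihood ratio for a change after $\nu$ is
\begin{equation}\label{LR}
\frac12\,\frac{\nu\ell}{\nu+\ell}\,\big(\hat\theta_1^{\nu}-\hat\theta_{\nu+1}^{\nu+\ell}\big)^\top\Sigma^{-1}\big(\hat\theta_1^{\nu}-\hat\theta_{\nu+1}^{\nu+\ell}\big).
\end{equation}
The detector of Dette and G\"osmann (2020) multiplies \eqref{LR} by $2\nu\ell(\nu+\ell)/m^3$. This removes the influence of short stretches, on which a Gaussian approximation may fail, but these stretches are the ones needed for fast detection.

Instead, cut the data into blocks of length $b$ such that $a^2=b\delta^2$ is small. After projection and standardization, the block means form a sample of size $N=\nu/b$ from $\mathcal N(0,1)$ followed by a sample of size $K=\ell/b$ from $\mathcal N(a,1)$. The signal is preserved, since $\frac{NK}{N+K}a^2=\frac{\nu\ell}{\nu+\ell}\delta^2$. Grouping these values into finitely many intervals loses only a small fraction of it. The result is a contingency table, whose likelihood ratio statistic can be calibrated without knowing the distribution of the block means.
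\end{example}

Let $h(x)=-x\log x-(1-x)\log(1-x)$, $n=N+K$ and $q_n=\lceil\log(n+1)\rceil$. Consider all partitions of $\R^p$ into $q_n$ parallel, possibly empty slabs
\[
C_l=\{y: c_{l-1}<u^\top y\le c_l\},\qquad u\in\R^p,\quad -\infty=c_0\le c_1\le\dots\le c_{q_n}=\infty .
\]
For $y_1,\dots,y_n\in\R^p$ let $n_l$ be the number of points in $C_l$, and let $K_l$ be the number of the last $K$ points in $C_l$. The largest log-likelihood ratio for homogeneity among the resulting $2\times q_n$ tables is
\begin{equation}\label{G}
G_{N,K}(y_1,\dots,y_n)=n\,h(K/n)-\min\sum_{l:\,n_l>0}n_l\,h(K_l/n_l),
\end{equation}
where the minimum is over all such partitions. It is at most $n\log 2$. It is also invariant under invertible affine maps of $\R^p$, which is why no variance has to be estimated.

We apply \eqref{G} to the block estimates
\begin{equation}\label{Y}
Y_{b,i}=\hat\theta_{(i-1)b+g_b+1}^{\,ib}+\sigma_b\,\zeta_{b,i},\qquad b,i\in\N .
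\end{equation}
Here $g_b\in\{0,\dots,b-1\}$ is a gap, $\sigma_b\ge0$, and the $\zeta_{b,i}$ are i.i.d.\ standard normal vectors independent of the data. We also fix tolerances $\kappa_b\in[0,1/2]$ and a nondecreasing function $\bl\ge1$, the minimal block length. Throughout we require, as $b,t\to\infty$,
\[
g_b=o(b),\quad \sigma_b=o(b^{-1/2}),\quad \kappa_b=o(1),\quad \bl(t)=o(t),\quad \bl(2t)=O(\bl(t)).
\]
These quantities only serve to handle dependence. For independent data one can take $g_b=\sigma_b=\kappa_b=0$ and $\bl\equiv1$.

A \emph{window} is an element of
\[
\V=\{v=(r,j,N,K)\in\Z\times\N^3:\ N+K\le j,\ j2^r>1\}.
\]
It has block length $b=\lfloor m2^r\rfloor$, ends at time $jb$, and contains the $n=N+K$ estimates $Y_v=(Y_{b,j-n+1},\dots,Y_{b,j})$. We call it \emph{active} if $jb>m$ and $b\ge\bl(jb)$. With $\pi(k)=1/\log_2(k+1)-1/\log_2(k+2)$ put
\[
w_v=\pi(r+\lceil\log_2j\rceil)\,\pi(j)\,\pi(N)\,\pi(K),\qquad \pen(v)=\log(1/w_v)+(p+2)q_n\log(n+1).
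\]
Since $\pi$ is a probability distribution on $\N$, we have $\sum_{v\in\V}w_v\le1$. The detector and the stopping time with threshold $c$ are
\begin{align}
\hat L_m(t)&=\max\big\{G_{N,K}(Y_v)-\pen(v)-n\,h(\kappa_b):\ v\text{ active},\ jb=t\big\},\label{det}\\
\tau_m&=\inf\{t>m:\ \hat L_m(t)>c\},\nonumber
\end{align}
where $\max\emptyset=-\infty$ and $\inf\emptyset=\infty$.

The ingredients of \eqref{det} are known from other contexts. Treating blockwise estimates as a new sample is the idea behind the median of means [see Minsker (2019)] and the tests of Ibragimov and M\"uller (2010). Additive scale-dependent penalties are due to D\"umbgen and Spokoiny (2001), and Rohde (2008) combined them with ranks. Our calibration of \eqref{G} uses the method of types as in Hoeffding (1965), and dependence is handled by the coupling of Berbee (1979).

\section{Asymptotic properties}\label{sec3}

Limits are taken as $m\to\infty$ unless stated otherwise. We write $\convd$ for weak convergence and $W$ for a standard Brownian motion in $\R^p$.

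\subsection{Weak convergence}

Our dependence condition says that the block estimates in a window can be made independent by altering a small fraction of them.

\begin{assump}\label{A1}
The series $\{X_t\}$, which may depend on $m$, is strictly stationary. There are events $\Omega_m$ with $\eta_m=\Pb(\Omega_m^c)\to0$ such that for every active window $v$ there exist (on an extended probability space) i.i.d.\ vectors $Y_1',\dots,Y_n'$ with
\[
\Pb\big(\{Y_v\text{ and }(Y_1',\dots,Y_n')\text{ differ in more than }\kappa_bn\text{ entries}\}\cap\Omega_m\big)\le2^{-n}.
\]
\end{assump}

For i.i.d.\ data this holds with $\eta_m=0$, whatever the functional and the distribution. The next assumption is only needed to identify the limit. It involves the influence function $\IF$ of $\theta$ at the marginal distribution $F$.

\begin{assump}\label{A2}
The series does not depend on $m$. For a positive definite matrix $\Sigma$ we have $m^{-1/2}\sum_{t=1}^{\lfloor ms\rfloor}\IF(X_t)\convd\Sigma^{1/2}W(s)$ in $\ell^\infty([0,T],\R^p)$ for every $T>0$, and
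\begin{equation}\label{rem}
\hat\theta_1^k-\theta(F)-\frac1k\sum_{t=1}^k\IF(X_t)=o_\Pb(k^{-1/2})\qquad(k\to\infty).
\end{equation}
\end{assump}

The invariance principle is the one assumed by Dette and G\"osmann (2020). Their uniform remainder condition is replaced by the ordinary asymptotic linearity \eqref{rem}.

\begin{theorem}\label{thm:null}
Suppose that Assumption \ref{A1} holds.
\begin{itemize}
\item[(a)] For all $m\in\N$ and $c\in\R$ we have $\Pb(\sup_{t>m}\hat L_m(t)>c)\le e^{-c}+\eta_m$.
\item[(b)] If Assumption \ref{A2} also holds, then
\[
\sup_{t>m}\hat L_m(t)\ \convd\ \mathcal L=\sup_{v\in\V}\big\{G_{N,K}(W_v)-\pen(v)\big\},
\]
where $W_v=\big(W(i2^r)-W((i-1)2^r)\big)_{i=j-n+1}^{j}$. The law of $\mathcal L$ depends only on $p$, and $\Pb(\mathcal L>c)\le e^{-c}$ for all $c$.
\end{itemize}
\end{theorem}

Hence $c=\log(1/\alpha)$ gives a test of asymptotic level $\alpha$ without simulation, and of level $\alpha$ for every $m$ if $\eta_m=0$. Under (b) the asymptotic size can be made exactly $\alpha$, for every $\alpha\in(0,1)$. Since $\mathcal L$ may have atoms, draw one independent uniform variable $U$ on $[0,1]$, solve $\Pb(\mathcal L+U>c_\alpha)=\alpha$ and take $c=c_\alpha-U$. Both choices satisfy
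\begin{equation}\label{c}
c\le1+\log(1/\alpha).
\end{equation}

\subsection{Consistency and detection delay}

From now on $\alpha\in(0,1)$, $\nu$, $\Delta$ and $\ell$ may depend on $m$. For $\ell=\infty$ we read $\nu\ell/(\nu+\ell)$ as $\nu$.

\begin{assump}\label{A3}
There are strictly stationary series $\{Z_t(1)\}$ and $\{Z_t(2)\}$, possibly depending on $m$, such that $X_t=Z_t(1)$ for $t\le\nu$ and $X_t=Z_t(2)$ for $t>\nu$, where $\nu\ge m$. Their parameters satisfy $\Delta=\theta^{(2)}-\theta^{(1)}\ne0$. The threshold satisfies \eqref{c}.
\end{assump}

The two phases may depend on each other in any way. Let $\hat\theta_k(i)$ be the estimate computed from $Z_1(i),\dots,Z_k(i)$. The following theorem is our main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{A3} holds and that both phases satisfy Assumption \ref{A1}. Assume that for a fixed positive definite matrix $\Sigma$ and every sequence $k=k_m\to\infty$
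\begin{equation}\label{clt}
\sqrt k\,\big(\hat\theta_k(i)-\theta^{(i)}\big)\convd\mathcal N(0,\Sigma),\qquad i=1,2.
\end{equation}
Let $\delta^2=\Delta^\top\Sigma^{-1}\Delta$ satisfy $\nu\delta^2\to\infty$ and $\bl(\nu)\delta^2\to0$, and define $H$ by \eqref{H}. If $\ell\in\N\cup\{\infty\}$ satisfies
\begin{equation}\label{cond}
\frac{\nu\ell}{\nu+\ell}\,\delta^2\ge(2+\varepsilon)H
\end{equation}
for a fixed $\varepsilon>0$ and all large $m$, then
\[
\Pb\big(\hat L_m(t)>c\ \text{ for some }\ \nu<t<\nu+\ell\big)\to1 .
\]
In particular $\Pb(\tau_m<\nu+\ell)\to1$.
\end{theorem}

The choices $\ell=\infty$ and $\ell=\lfloor(2+\varepsilon)H/\delta^2\rfloor$, with $\varepsilon/2$ in \eqref{cond}, give the following statements.

\begin{corollary}\label{cor}
Suppose that the conditions preceding \eqref{cond} hold, and let $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $\alpha$ is fixed and $\nu\delta^2\ge(2+\varepsilon)\log\log(e\nu/m)$, then $\Pb(\tau_m<\infty)\to1$.
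\item[(b)] If $H=o(\nu\delta^2)$, then $\Pb\big(\tau_m-\nu\le(2+\varepsilon)H/\delta^2\big)\to1$.
\end{itemize}
\end{corollary}

For fixed $\alpha$ and $\nu$ proportional to $m$, the delay in (b) is $(2+\varepsilon+o(1))\delta^{-2}\log(m\delta^2)$. Larger changes are covered by the next result, which needs no dependence condition.

\begin{theorem}\label{thm:fixed}
Suppose that Assumption \ref{A3} holds and that $\hat\theta_k(i)-\theta^{(i)}=o_\Pb(|\Delta|)$ for $i=1,2$ whenever $k=k_m\to\infty$ and $k|\Delta|^2\to\infty$. If
\[
\varrho_m=\big(\bl(\nu)+|\Delta|^{-2}\big)\log(\nu/\alpha)=o(\nu),
\]
then $(\tau_m-\nu)_+=O_\Pb(\varrho_m)$.
\end{theorem}

If the phases do not depend on $m$, the condition on the estimator is just consistency. For fixed $\alpha$ and bounded $\bl$ the delay is then $O_\Pb(\log\nu)$. For the mean of independent data, a finite first moment therefore suffices.

\begin{remark}
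The scheme can be run alongside any rule $\tau_m'$ of asymptotic size $\alpha_0$, such as that of Dette and G\"osmann (2020). Let $\alpha\to0$ arbitrarily slowly and $c=\log(1/\alpha)$. Under Assumption \ref{A1} the rule $\min(\tau_m,\tau_m')$ still has asymptotic size $\alpha_0$. It never stops later than $\tau_m'$, and it satisfies the delay bounds above with this $\alpha$.
\end{remark}

\subsection{Optimality}

Let $F$ be a distribution on $\R^d$, and let $\psi$ have mean $0$ and variance $1$ under $F$. Assume that $\Lambda(\mu)=\log\int e^{\mu\psi}dF$ is finite on $\R$, and put $dF_\mu=e^{\mu\psi-\Lambda(\mu)}dF$. Let $s=s_m\to\infty$ satisfy
\begin{equation}\label{Lam}
\sup_{|\mu|\le2\sqrt{s/m}}\Lambda''(\mu)\to1 .
\end{equation}
This is no restriction if $F_\mu=\mathcal N(\mu,1)$, and it holds for bounded $\psi$ if $s=o(m)$. Put $\delta_\nu=\sqrt{s/\nu}$. Under $\Pb_\mu$ the observations are i.i.d.\ with law $F_\mu$. Under $\Pb_{\nu,\mu}$ they are independent, with law $F_\mu$ up to time $\nu$ and $F_{\mu+\delta_\nu}$ afterwards.

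A rule designed for one known location can beat \eqref{cond} there, so a lower bound has to involve a range of locations. For $T=T_m\ge2$ let $\omega_\nu\propto1/\nu$ be probability weights on the integers in $[m,mT]$, and define
\[
\bar H=\log(1/\alpha)+\log s+\log\log(eT).
\]
For $\delta=\delta_\nu$ we have $H\le\bar H$ on this whole range.

\begin{theorem}\label{thm:lower}
Let $\tau$ be any stopping rule, possibly randomized and depending on $m$, with $\sup_\mu\Pb_\mu(\tau<\infty)\le\alpha$. Fix $\varepsilon\in(0,1)$ and let $\ell_\nu\in\N\cup\{\infty\}$ satisfy
\[
\frac{\nu\ell_\nu}{\nu+\ell_\nu}\,\delta_\nu^2\le(2-\varepsilon)\bar H,\qquad m\le\nu\le mT .
\]
Then
\[
\sum_\nu\omega_\nu\inf_{\mu\in[-\delta_\nu,0]}\Pb_{\nu,\mu}(\tau<\nu+\ell_\nu)\le\alpha+o(1).
\]
\end{theorem}

\begin{remark}
(a) The Gaussian case shows that neither the constant $2$ in \eqref{cond} nor any of the three terms of $H$ can be reduced. With $s=m$ and $T=2$ it shows that the order $\log\nu$ is optimal for changes of constant order.

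(b) The obstruction is not specific to the Gaussian mean. Suppose that $\Sigma=\Var_F(\IF)$ is nonsingular and that $\theta(F_\mu)=\theta(F)+\mu\int\psi\,\IF\,dF+o(\mu)$ for bounded $\psi$. If $s=o(m)$, the changes in Theorem \ref{thm:lower} have size $\delta=(|\Sigma^{-1/2}\int\psi\,\IF\,dF|+o(1))\delta_\nu$. The factor is at most $1$, and it is arbitrarily close to $1$ if $\psi$ is a standardized truncation of a coordinate of $\Sigma^{-1/2}\IF$. So no constant below $2$ is possible for any such $\theta$ and $F$.

(c) The proof combines a change of measure as in Lai (1998) with a truncated second moment argument. The iterated logarithm as the price of an unknown effect size goes back to Farrell (1964). Verzelen et al.\ (2023) obtained sharp boundaries of this type for retrospective tests with Gaussian data.
\end{remark}

\subsection{Implementation}

\begin{algorithm}
Suppose that $X_1,\dots,X_m$ have been observed.
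\begin{itemize}
\item[] (\textit{Initialization}) Set $c=\log(1/\alpha)$. For dependent data choose $g_b,\kappa_b,\sigma_b$ and $\bl$ as in Section \ref{sec41}.
\item[] (\textit{Monitoring}) At time $t>m$ evaluate \eqref{det}. Only finitely many windows are involved, and their block lengths divide $t$.
\item[] (\textit{Stop}) Report a change as soon as $\hat L_m(t)>c$.
\end{itemize}
\end{algorithm}

\section{Some specific change point problems}\label{sec4}

\subsection{Dependent observations}\label{sec41}

In this section we take
\[
g_b=\lfloor b/\log(b+2)\rfloor,\qquad \kappa_b=\tfrac12\big(\log(b+2)\big)^{-1/2},
\]
and $\sigma_b=0$ unless stated otherwise. Let $\{X_t\}$ be strictly stationary and adapted to a filtration $\{\F_t\}$. Write $\|\cdot\|$ for the total variation distance and
\[
\phi_{t,g}=\big\|\Pb\big((X_u)_{u\ge t+g}\in\cdot\mid\F_t\big)-\Pb\big((X_u)_{u\ge t+g}\in\cdot\big)\big\|.
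\]
For the natural filtration, $\beta(g)=\E\phi_{0,g}$ is the $\beta$-mixing coefficient.

\begin{prop}\label{prop:dep}
Each of the following conditions implies Assumption \ref{A1}.
\begin{itemize}
\item[(A)] There are constants $a,C>0$ and an adapted process $V_t\ge1$ such that for all $t$ and all $g\ge1$
\[
\phi_{t,g}\le Cg^{-a}V_t,\qquad \E[V_{t+g}\mid\F_t]\le Cg^{-a}V_t+C,\qquad \E V_t\le C.
\]
Moreover, $\bl(m)\ge b_0$ for large $m$, where $b_0$ is a constant depending only on $a$ and $C$. In this case $\eta_m=0$ whenever $\bl(m)\ge b_0$.
\item[(B)] For some $a>0$, either $\beta(g)=O(g^{-a})$ and $\bl(t)=t^\gamma$ with $1/(1+a)<\gamma<1$, or $\beta(g)=O(e^{-ag})$ and $\bl(t)=\log^\gamma(et)$ with $\gamma>1$.
\item[(C)] We have $\bl(t)=t^\gamma$ and $\sigma_b=1/(\sqrt b\log(b+2))$. For some $0<2\xi<\gamma<1$ and a Brownian motion $B$ with arbitrary variance matrix, almost surely as $t\to\infty$,
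\begin{equation}\label{sa}
\max_{0\le i<j\le t,\ j-i\ge t^\gamma/2}\big|(j-i)\big(\hat\theta_{i+1}^j-\theta(F)\big)-\big(B(j)-B(i)\big)\big|=O(t^\xi).
\end{equation}
\end{itemize}
\end{prop}

Conditions (A) and (B) involve neither the functional nor any moments of the data. With $V_t=1$, condition (A) covers $M$-dependent and polynomially $\phi$-mixing series. It also covers every function of a stationary Markov chain whose kernel $P$ and invariant law $\Pi$ satisfy $\Pi V<\infty$ and $\sup_{|f|\le V}|P^gf-\Pi f|\le C\rho^gV$ for some $V\ge1$ and $\rho<1$. This is the usual form of geometric ergodicity [see Meyn and Tweedie (2009), Chapter 16]. If $b_0$ is unknown, one can let $\bl$ diverge arbitrarily slowly.

Condition (C) does not require mixing. Let $\theta(F)=f(\int\varphi\,dF)$, where $f$ is twice continuously differentiable near $\int\varphi\,dF$. Suppose that the centered partial sums $S_t$ of $\varphi(X_t)$ are almost surely within $O(t^\xi)$ of a Brownian motion [see Liu and Lin (2009) for such results under physical dependence]. The Gaussian tail bound and the Borel--Cantelli lemma give $|S_j-S_i|^2/(j-i)=O(\log t+t^{2\xi-\gamma})$, uniformly over the range in \eqref{sa}. A Taylor expansion then yields \eqref{sa}.

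The next result shows that the restriction $\gamma>1/(1+a)$ in (B) reflects a property of the problem. Here $\Pb_\nu$ denotes the law of the series that switches from $Z(1)$ to $Z(2)$ after time $\nu$.

\begin{prop}\label{prop:poly}
For every $a>1$ there are a bounded stationary series $Z(1)$ with $\beta(g)=O(g^{-a})$ and a bounded i.i.d.\ series $Z(2)$ with a different mean such that every stopping rule $\tau$ satisfies
\[
\sum_{\nu\ge1}\Pb_\nu(\nu<\tau\le\nu+\ell)\le4\ell^{1+a}\qquad\text{for all }\ell\in\N.
\]
\end{prop}

Thus a delay $o(m^{1/(1+a)})$ is impossible at all but a vanishing fraction of the locations in $[m,2m]$. On the other hand, Theorem \ref{thm:fixed} and (B) give the delay $O_\Pb(\nu^\gamma\log\nu)$ for every $\gamma\in(1/(1+a),1)$. The optimal exponent is therefore $1/(1+a)$. Both series satisfy the invariance principle, and the mean has no remainder term. So these two properties alone do not permit a logarithmic delay, and some additional dependence condition is unavoidable.

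\subsection{Mean, variance, correlation and quantiles}

\begin{prop}\label{prop:fun}
Let $\{Z_t\}$ be i.i.d.\ and $\chi=2$. Alternatively, let $\{Z_t\}$ be stationary and satisfy (A) or (B), with $\beta(g)=O(g^{-a})$ for some $a>1$, and let $\chi>2a/(a-1)$. Let $\theta$ be one of the following:
\begin{itemize}
\item[(i)] the mean, where $\E|Z_0|^\chi<\infty$;
\item[(ii)] the vector of distinct entries of the variance matrix, or the correlation of two nondegenerate coordinates, where $\E|Z_0|^{2\chi}<\infty$;
\item[(iii)] a quantile, where $d=1$ and $F$ is continuous with a positive derivative at that quantile.
\end{itemize}
Assume that the long-run variance $\Sigma$ of $\IF(Z_t)$ is nonsingular. Then $\{Z_t\}$ satisfies Assumptions \ref{A1} and \ref{A2}. Moreover, for any matrices $A_m\to I_d$ and vectors $\mu_m$, the phases $Z_t(1)=Z_t$ and $Z_t(2)=A_mZ_t+\mu_m$ satisfy Assumption \ref{A1} and \eqref{clt}.
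\end{prop}

Hence Theorems \ref{thm:null} and \ref{thm:main} apply to these problems. For comparison, Dette and G\"osmann (2020) proved their result for the variance with bounded observations. For quantiles they assumed independent observations with a twice differentiable distribution function and a tail exponent larger than $18/5$. The correlation was studied there numerically.

\section{Conclusion and outlook}\label{sec5}

We have shown that a general parameter can be monitored over an infinite horizon with the same first-order performance against small changes as a Gaussian mean with known variance. The procedure does not need to know the location, size or direction of the change, the long-run variance, or a tail bound.

Some limitations remain. The results are obtained for a new detector and under Assumption \ref{A1}, which is of a different type from the high-level conditions of earlier work. We do not treat Banach-valued parameters, as Bastian and Kutta (2025) do. For fixed changes we obtain the optimal order of the delay but not its constant. Finally, the penalty was chosen to keep the proofs short and is likely to be conservative in moderate samples. We have not carried out a numerical study, and a finer calibration and a fast implementation are left for future work.

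\begin{small}
\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aue, A. and Kirch, C. (2024). The state of cumulative sum sequential changepoint testing 70 years after Page. \emph{Biometrika} 111.
\item Bastian, P. and Kutta, T. (2025). TWIN: Two window inspection for online change point detection. arXiv:2510.11348.
\item Berbee, H. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112.
\item Bhattacharyya, S. and Ramdas, A. (2026). Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179.
\item Chu, C.-S., Stinchcombe, M. and White, H. (1996). Monitoring structural change. \emph{Econometrica} 64.
\item Dette, H. and G\"osmann, J. (2020). A likelihood ratio approach to sequential change point detection for a general class of parameters. \emph{J. Amer. Statist. Assoc.} 115. arXiv:1802.07696.
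\item D\"umbgen, L. and Spokoiny, V. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29.
\item Farrell, R. (1964). Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35.
\item G\"osmann, J., Kley, T. and Dette, H. (2021). A new approach for open-end sequential change point monitoring. \emph{J. Time Series Anal.} 42.
\item Herrndorf, N. (1984). A functional central limit theorem for weakly dependent sequences of random variables. \emph{Ann. Probab.} 12.
\item Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36.
\item Holmes, M. and Kojadinovic, I. (2021). Open-end nonparametric sequential change-point detection based on the retrospective CUSUM statistic. \emph{Electron. J. Stat.} 15.
\item Ibragimov, R. and M\"uller, U. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28.
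\item K\"ohne, J. and Mies, F. (2025). At the edge of Donsker's theorem: Asymptotics of multiscale scan statistics. arXiv:2506.05112.
\item Kutta, T. and D\"ornemann, N. (2025). Monitoring time series with short detection delay. \emph{Electron. J. Stat.} 19.
\item Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} 44.
\item Liu, W. and Lin, Z. (2009). Strong approximation for a class of stationary processes. \emph{Stochastic Process. Appl.} 119.
\item Maillard, O.-A. (2019). Sequential change-point detection: Laplace concentration of scan statistics and non-asymptotic delay bounds. \emph{Algorithmic Learning Theory}.
\item Meyn, S. and Tweedie, R. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.
\item Minsker, S. (2019). Distributed statistical estimation and rates of convergence in normal approximation. \emph{Electron. J. Stat.} 13.
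\item Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.
\item Rohde, A. (2008). Adaptive goodness-of-fit tests based on signed ranks. \emph{Ann. Statist.} 36.
\item Saha, A. and Ramdas, A. (2026). Non-partitioned e-detectors for nonparametric sequential change detection. arXiv:2607.28322.
\item Tang, E., Chen, Y., Li, M. and Yu, Y. (2026). Online change point detection under heavy-tailedness and contamination. arXiv:2606.09737.
\item van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} 51.
\item Yu, Y., Madrid Padilla, O., Wang, D. and Rinaldo, A. (2023). A note on online change point detection. \emph{Sequential Anal.} 42.
\end{list}
\end{small}

\appendix
\section{Technical details}

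We begin with two properties of the statistic \eqref{G}.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] If $Y_1,\dots,Y_n$ are i.i.d., then $\E\exp G_{N,K}(Y_1,\dots,Y_n)\le\frac12(n+1)^{(p+2)q_n}$.
\item[(b)] If $y,y'\in(\R^p)^n$ differ in at most $\kappa n$ entries, where $0\le\kappa\le1/2$, then $G_{N,K}(y)\le G_{N,K}(y')+nh(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $q=q_n$. Since $k$ is a mode of the binomial distribution with parameters $n$ and $k/n$,
\begin{equation}\label{types}
(n+1)^{-1}\le\binom nk e^{-nh(k/n)}\le1 .
\end{equation}
For $S\subset\{1,\dots,n\}$ and a partition $\mathcal I=(I_1,\dots,I_q)$ of $\{1,\dots,n\}$ put
\[
e(\mathcal I,S)=\exp\Big\{-\sum_{l:\,I_l\neq\emptyset}|I_l|\,h\big(|S\cap I_l|/|I_l|\big)\Big\}.
\]
Grouping the sets $S$ by the values $|S\cap I_l|$ and using the upper bound in \eqref{types}, we get $\sum_Se(\mathcal I,S)\le(n+1)^q$.

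Let $\mathcal P$ be the random set of partitions that slabs induce on the indices of $Y_1,\dots,Y_n$. Each is determined by $q-1$ half-spaces, and half-spaces have VC dimension $p+1$. Sauer's lemma gives $|\mathcal P|\le(n+1)^{(p+1)(q-1)}$. By exchangeability the last $K$ indices can be replaced by any set $S$ of size $K$. Averaging over $S$ and using the lower bound in \eqref{types},
\[
\E e^{G_{N,K}}=\frac{e^{nh(K/n)}}{\binom nK}\,\E\sum_{|S|=K}\max_{\mathcal I\in\mathcal P}e(\mathcal I,S)\le(n+1)^{1+(p+1)(q-1)+q}=(n+1)^{(p+2)q-p}.
\]

(b) We may assume $\kappa>0$. Give the last $K$ points the label $1$ and the others the label $0$. For a fixed slab partition, $\exp\{-\sum_ln_lh(K_l/n_l)\}$ is the maximum over $z\in[0,1]^q$ of the likelihood of independent labels, where a point in $C_l$ has label $1$ with probability $z_l$. Take the optimal partition and the optimal $z$ for $y$. For $y'$ use the same partition and $z_l'=(1-2\kappa)z_l+\kappa$. Then
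\[
z_l'\ge\max\{(1-\kappa)z_l,\kappa\},\qquad 1-z_l'\ge\max\{(1-\kappa)(1-z_l),\kappa\}.
\]
If $D\le\kappa n$ entries differ, the likelihood for $y'$ is therefore at least $(1-\kappa)^{n-D}\kappa^D\ge e^{-nh(\kappa)}$ times the likelihood for $y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:null}]
(a) For an active window put $T_v=G_{N,K}(Y_v)-\pen(v)-nh(\kappa_b)$ and $z=c+\log(1/w_v)$. We claim that
\begin{equation}\label{single}
\Pb(\{T_v>c\}\cap\Omega_m)\le e^{-z}=w_ve^{-c}.
\end{equation}
As $G_{N,K}\le n\log2$, the event is empty unless $n\log2>z+\log2$. So we may assume $2^{-n}\le e^{-z}/2$. Let $Y'$ be as in Assumption \ref{A1}. If $T_v>c$ and at most $\kappa_bn$ entries differ, Lemma \ref{L1}(b) gives $G_{N,K}(Y')>z+(p+2)q_n\log(n+1)$. By Lemma \ref{L1}(a) and Markov's inequality this has probability at most $e^{-z}/2$. The remaining part of the event has probability at most $2^{-n}$. This proves \eqref{single}, and (a) follows by summation over $v$.

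(b) A fixed window $v\in\V$ is active for large $m$, because $j2^r>1$ and $\bl(t)=o(t)$. By stationarity, \eqref{rem}, $g_b=o(b)$ and $\sigma_b=o(b^{-1/2})$, we have for fixed $r,i$ and $b=\lfloor m2^r\rfloor$
\[
2^r\sqrt m\,\Sigma^{-1/2}\big(Y_{b,i}-\theta(F)\big)=\frac{1+o(1)}{\sqrt m}\sum_{t=(i-1)b+g_b+1}^{ib}\Sigma^{-1/2}\IF(X_t)+o_\Pb(1).
\]
This converges weakly to $W(i2^r)-W((i-1)2^r)$, jointly for finitely many pairs $(r,i)$.

The set of $y\in\R^{np}$ for which slabs induce a given partition of the indices is a projection of a semialgebraic set. By the Tarski--Seidenberg theorem it is semialgebraic, so its boundary is a Lebesgue null set. Outside these finitely many boundaries $G_{N,K}$ is locally constant, and $W_v$ has a Lebesgue density.

Let $\V_1\subset\V_2\subset\dots$ be finite nonempty sets with union $\V$. Affine invariance, the continuous mapping theorem and $\kappa_b\to0$ give
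\[
S_{m,i}=\max_{v\in\V_i}T_v\ \convd\ \mathcal L_i=\max_{v\in\V_i}\{G_{N,K}(W_v)-\pen(v)\}.
\]
By \eqref{single}, for large $m$,
\[
0\le\Pb\Big(\sup_{t>m}\hat L_m(t)>c\Big)-\Pb(S_{m,i}>c)\le\eta_m+e^{-c}\sum_{v\notin\V_i}w_v .
\]
For $c$ outside the countable set of atoms of the $\mathcal L_i$, let $m\to\infty$ and then $i\to\infty$. Since $\Pb(\mathcal L_i>c)\uparrow\Pb(\mathcal L>c)$, we obtain $\Pb(\sup_t\hat L_m(t)>c)\to\Pb(\mathcal L>c)$. The tail bound for $\mathcal L$, and hence its finiteness, follows from (a) and right continuity.
\end{proof}

The next two lemmas prepare the proofs under the alternative.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(a)] For $z\ge1$ the interval $[z,3z]$ contains a number $\lfloor m2^r\rfloor$ with $r\in\Z$.
\item[(b)] There is an absolute constant $C$ such that every active window ending at time $t$ satisfies
\[
\log(1/w_v)\le E+C\log(2+E)+C\log n,\qquad\text{where }E=\log j+\log\log(et/m).
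\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a) take the smallest $r$ with $\lfloor m2^r\rfloor\ge z$. Then $\lfloor m2^r\rfloor\le2\lfloor m2^{r-1}\rfloor+1\le3z$. For (b) note that $m2^r\le2b$, so that $r+\lceil\log_2j\rceil\le2+\log_2(t/m)\le2\log(et/m)$. Now apply the bound $\log(1/\pi(k))\le\log k+2\log(1+\log k)+O(1)$ to the four factors of $w_v$.
\end{proof}

For a partition of $\R$ into nonempty intervals $A_l=(c_{l-1},c_l]\cap\R$, $l=1,\dots,q$, and a standard normal variable $\zeta$, let $P_l(a)=\Pb(\zeta+a\in A_l)$. For $\lambda\in(0,1)$ put $\bar P_l=(1-\lambda)P_l(0)+\lambda P_l(a)$ and
\[
J(a)=h(\lambda)-\sum_l\bar P_l\,h\big(\lambda P_l(a)/\bar P_l\big).
\]

\begin{lemma}\label{L3}
For all $\lambda,\vartheta\in(0,1)$ there are a finite partition and $a_0>0$ such that $J(a)>\vartheta\lambda(1-\lambda)a^2/2$ for $0<a\le a_0$.
\end{lemma}

\begin{proof}
The numbers $z_l=\lambda P_l(a)/\bar P_l$ satisfy $\sum_l\bar P_lz_l=\lambda$ and $z_l-\lambda=\lambda(1-\lambda)(P_l(a)-P_l(0))/\bar P_l$. Expanding $h$ at $\lambda$, where $h''(\lambda)=-1/(\lambda(1-\lambda))$, we get
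\[
J(a)=\frac{\lambda(1-\lambda)a^2}2\sum_l\frac{P_l'(0)^2}{P_l(0)}+o(a^2)\qquad(a\to0).
\]
Since $P_l'(0)=\E[\zeta\,I\{\zeta\in A_l\}]$, the sum is the second moment of the conditional expectation of $\zeta$ given the partition. It exceeds $\vartheta$ for a suitable partition, because $\zeta$ can be approximated in $L^2$ by step functions of $\zeta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
It suffices to show that every subsequence has a further subsequence along which the assertion holds. Note that $H\to\infty$ and $\delta\to0$.

\emph{Step 1: choice of the window.} Put $x_m=\nu\delta^2/H$ and $y_m=\ell\delta^2/H$. By \eqref{cond}, $1/x_m+1/y_m\le1/(2+\varepsilon)$. Along a subsequence $x_m\to x_\infty$ and $y_m\to y_\infty$ in $(2,\infty]$. Choose finite positive numbers $x<x_\infty$ and $y<y_\infty$ with $xy/(x+y)>2$, and let $\lambda=y/(x+y)$. Since $(x+y)\lambda(1-\lambda)>2$, Lemma \ref{L3} provides intervals $A_1,\dots,A_q$ and $a_0>0$ with
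\begin{equation}\label{gain}
(x+y)J(a)/a^2>1\qquad\text{for }0<a\le a_0 .
\end{equation}
By Lemma \ref{L2}(a) there is, for large $m$, a block length $b=\lfloor m2^r\rfloor$ with $a_0^2/3\le b\delta^2\le a_0^2$. Then $b\to\infty$, and along a further subsequence $b\delta^2\to a^2$ for some $a\in(0,a_0]$. Define
\[
N=\lfloor xH/a^2\rfloor,\qquad K=\lfloor yH/a^2\rfloor,\qquad j=\lfloor\nu/b\rfloor+K,\qquad t=jb .
\]
We have $Nb\sim xH/\delta^2$ and $Kb\sim yH/\delta^2$. For large $m$ it follows that $Nb\le\nu$, $Kb<\ell$ and $Kb\le y\nu$. Consequently
\[
N+K\le j,\qquad \nu<t<\nu+\ell,\qquad t\le(1+y)\nu .
\]
Moreover $\bl(t)=O(\bl(\nu))=o(\delta^{-2})=o(b)$. So $v=(r,j,N,K)$ is an active window.

\emph{Step 2: the penalty.} We have $j=O(\nu\delta^2)$, $t=O(\nu)$ and $n\sim(x+y)H/a^2$. Lemma \ref{L2}(b) and \eqref{c} give $c+\log(1/w_v)\le H+O(\log H)$. Since $q_n\log(n+1)=o(n)$ and $h(\kappa_b)\to0$,
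\begin{equation}\label{cost}
c+\pen(v)+nh(\kappa_b)\le(1+o(1))H .
\end{equation}

\emph{Step 3: the statistic.} Let $u=\Sigma^{-1}\Delta/\delta$, so that $u^\top\Sigma u=1$ and $u^\top\Delta=\delta$. Consider the deterministic slabs
\[
C_l=\{z\in\R^p:\sqrt b\,u^\top(z-\theta^{(1)})\in A_l\},\qquad l=1,\dots,q .
\]
They are admissible in \eqref{G} once $q_n\ge q$. By \eqref{clt}, $g_b=o(b)$ and $\sigma_b=o(b^{-1/2})$, a block estimate of the first phase lies in $C_l$ with probability $P_l(0)+o(1)$. For the second phase this probability is $P_l(a)+o(1)$.

The first $N$ entries of $Y_v$ coincide with those of the same window computed from $Z(1)$. Let $f$ be the fraction of them in $C_l$. Let $f'$ be the corresponding fraction for the i.i.d.\ vectors that Assumption \ref{A1} provides for $Z(1)$. Then
\[
\E|f-f'|\le\kappa_bn/N+2^{-n}+\eta_m\to0,\qquad\Var(f')\le1/N\to0 .
\]
Hence $\E|f-\E f|\to0$, and $f\to P_l(0)$ in probability. The last $K-1$ entries of $Y_v$ are computed from $Z(2)$. By the same argument, the fraction of them in $C_l$ tends to $P_l(a)$. The one remaining entry does not affect these limits. Therefore $n_l/n\to\bar P_l$ and $K_l/n\to\lambda P_l(a)$ in probability, and
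\[
G_{N,K}(Y_v)\ge n\big(J(a)+o_\Pb(1)\big)=\big((x+y)J(a)/a^2+o_\Pb(1)\big)H .
\]
Together with \eqref{gain} and \eqref{cost} this gives $\Pb(\hat L_m(t)>c)\to1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:fixed}]
It suffices to show that $\Pb(\tau_m>\nu+6M_m\varrho_m)\to0$ for every sequence $M_m\to\infty$. Decreasing $M_m$ if necessary, we may assume $M_m\varrho_m=o(\nu)$. By Lemma \ref{L2}(a) choose $b=\lfloor m2^r\rfloor\in[z,3z]$, where $z=M_m(\bl(\nu)+|\Delta|^{-2})$. Let
\[
N=K=\lceil\log(\nu/\alpha)\rceil,\qquad j=\lfloor\nu/b\rfloor+K,\qquad t=jb .
\]
For large $m$ we have $Kb\le6M_m\varrho_m\le\nu$. Hence $N+K\le j$, $\nu<t\le\nu+6M_m\varrho_m\le2\nu$ and $\bl(t)=O(\bl(\nu))=o(b)$, so the window is active. Since $j\le2\nu$, Lemma \ref{L2}(b) gives
\[
c+\pen(v)+nh(\kappa_b)\le(1+o(1))K .
\]
Split $\R^p$ by the hyperplane that bisects the segment from $\theta^{(1)}$ to $\theta^{(2)}$ at a right angle. We have $b\to\infty$, $b|\Delta|^2\to\infty$ and $\sigma_b=o(|\Delta|)$. So a block estimate of either phase falls on the wrong side with probability $o(1)$. By Markov's inequality the number of such entries in $Y_v$ is $o_\Pb(K)$. Thus $G_{N,K}(Y_v)\ge(2\log2+o_\Pb(1))K$, and the claim follows from $2\log2>1$.
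\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
By passing to subsequences we can treat the cases $s>(2-\varepsilon/2)\bar H$ and $s\le(2-\varepsilon/2)\bar H$ separately. In the second case we replace every $\ell_\nu$ by $\infty$, which only increases the probabilities in question. In both cases
\[
I_\nu=\frac{\nu\ell_\nu}{\nu+\ell_\nu}\delta_\nu^2\le(2-\varepsilon/2)\bar H .
\]
Let $Q_\nu=\Pb_{\nu,\mu}$ with $\mu=-\delta_\nu\ell_\nu/(\nu+\ell_\nu)$, where $\mu=-\delta_\nu$ if $\ell_\nu=\infty$. Let $L_\nu$ be the density of $Q_\nu$ with respect to $\Pb_0$ on the first $\nu+\ell_\nu$ observations. If $\ell_\nu=\infty$, it depends only on the first $\nu$ of them. Writing $\mu_t$ for the parameter of $X_t$ under $Q_\nu$, we have
\[
\log L_\nu=\sum_t\{\mu_t\psi(X_t)-\Lambda(\mu_t)\},\qquad\sum_t\mu_t^2=I_\nu .
\]
Under $Q_\nu$ the $t$-th summand has mean $\int_0^{\mu_t}x\Lambda''(x)\,dx$ and variance $\mu_t^2\Lambda''(\mu_t)$. By \eqref{Lam}, $\log L_\nu$ has mean at most $(1-\varepsilon/4+o(1))\bar H$ and variance $O(\bar H)$, uniformly in $\nu$. Put $M=e^{(1-\varepsilon/8)\bar H}$. Chebyshev's inequality gives
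\begin{equation}\label{trunc}
\max_\nu Q_\nu(L_\nu>M)\to0 .
\end{equation}
Since $\sum_{m\le\nu\le mT}1/\nu\ge\log T\ge\log(eT)/3$, we also have
\begin{equation}\label{om}
\omega_\nu\le\frac1{\nu\log T},\qquad\frac{\alpha M}{\log T}\le3s\,e^{-\varepsilon\bar H/8}.
\end{equation}

\emph{Case 1: $s>(2-\varepsilon/2)\bar H$.} Here $\ell_\nu/(\nu+\ell_\nu)\le(2-\varepsilon)\bar H/s\le1-\varepsilon/4$. Thus $\ell_\nu\le\rho\nu$ with $\rho=8\bar H/(\varepsilon s)$. For an integer $t$, the inequalities $\nu<t<\nu+\ell_\nu$ force $t/(1+\rho)<\nu<t$. There are at most $t\rho/(1+\rho)$ such integers $\nu$, and each has $1/\nu\le(1+\rho)/t$. Their total weight is therefore at most $\rho/\log T$. Consequently
\[
\sum_\nu\omega_\nu\Pb_0(\nu<\tau<\nu+\ell_\nu)\le\frac{\alpha\rho}{\log T}.
\]
A change of measure, \eqref{trunc} and \eqref{om} now yield
\[
\sum_\nu\omega_\nu Q_\nu(\nu<\tau<\nu+\ell_\nu)\le\frac{M\alpha\rho}{\log T}+o(1)\le\frac{24}{\varepsilon}\bar He^{-\varepsilon\bar H/8}+o(1)=o(1).
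\]
Finally $Q_\nu(\tau\le\nu)\le\alpha$ by the level condition.

\emph{Case 2: $s\le(2-\varepsilon/2)\bar H$.} Put $\tilde L_\nu=L_\nu I\{L_\nu\le M\}$ and $\bar L=\sum_\nu\omega_\nu\tilde L_\nu$. Then $1-o(1)\le\E_0\bar L\le1$ by \eqref{trunc}. By \eqref{trunc} and the Cauchy--Schwarz inequality,
\[
\sum_\nu\omega_\nu Q_\nu(\tau<\infty)\le\E_0[\bar L\,I\{\tau<\infty\}]+o(1)\le\alpha+\big(\alpha\Var_0\bar L\big)^{1/2}+o(1).
\]
For $\nu\le\nu'$ and large $m$, \eqref{Lam} gives
\[
\E_0[L_\nu L_{\nu'}]=\exp\big\{\nu\big[\Lambda(-\delta_\nu-\delta_{\nu'})-\Lambda(-\delta_\nu)-\Lambda(-\delta_{\nu'})\big]\big\}\le\exp\big(2s\sqrt{\nu/\nu'}\big).
\]
This is at most $e^{2/s}$ if $\nu'\ge s^4\nu$. The pairs whose ratio lies in $(s^{-4},s^4)$ have total weight at most $2(1+4\log s)/\log T$, and for them we use $\E_0[\tilde L_\nu\tilde L_{\nu'}]\le M$. With \eqref{om} we obtain
\[
\alpha\Var_0\bar L\le e^{2/s}-(1-o(1))^2+6s(1+4\log s)e^{-\varepsilon\bar H/8}.
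\]
The right-hand side tends to zero, because $s\to\infty$ and $s\le2\bar H$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:dep}]
We use maximal coupling in its conditional form [see Berbee (1979)]. Let $Y$ be a random vector, $\G$ a $\sigma$-field, $Q$ a $\G$-measurable random distribution, and $U$ a uniform variable independent of $(Y,\G)$. Then there is a $\G\vee\sigma(Y,U)$-measurable vector $Y'$ with conditional law $Q$ given $\G$ and
\[
\Pb(Y\ne Y'\mid\G)=\|\Pb(Y\in\cdot\mid\G)-Q\|.
\]
It suffices to consider large $m$, since we may put $\Omega_m=\emptyset$ otherwise.

For (A) and (B) fix $b$, take i.i.d.\ uniform variables $U_i$ independent of all $\F_t$, and let $\G_i=\F_{ib}\vee\sigma(U_1,\dots,U_i)$. Couple $Y_{b,i}$, given $\G_{i-1}$, with its unconditional law. The resulting vector $Y_{b,i}'$ is $\G_i$-measurable and independent of $\G_{i-1}$, so these vectors are i.i.d. The indicators $D_i=I\{Y_{b,i}\ne Y_{b,i}'\}$ satisfy
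\[
\E[D_i\mid\G_{i-1}]\le\phi_{(i-1)b,\,g_b+1}.
\]

(A) Put $\rho=C(g_b+1)^{-a}$, $z=\rho^{-1/3}$ and $\lambda=2z\rho$. Let $b$ be so large that $z\ge1$ and $\lambda\le1$. Then $z\rho(1+\lambda)\le\lambda$, and
\begin{align*}
\E\big[z^{D_i}(1+\lambda V_{ib})\mid\G_{i-1}\big]&\le1+z\rho V_{(i-1)b}+z\lambda\big(\rho V_{(i-1)b}+C\big)\\
&\le(1+Cz\lambda)\big(1+\lambda V_{(i-1)b}\big).
\end{align*}
Let $D$ be the sum of $n$ consecutive indicators. Iterating, and using $\E V_t\le C$ and $z\lambda=2\rho^{1/3}$, we get $\E z^D\le(1+2C\rho^{1/3})^{n+1}$. As $b\to\infty$ we have $\rho\to0$ and $\kappa_b\log z\to\infty$. So there is $b_0=b_0(a,C)$ such that for all $b\ge b_0$ and all $n$
\[
\Pb(D>\kappa_bn)\le2^nz^{-\kappa_bn}\le2^{-n}.
\]
Every active window has $b\ge\bl(m)$, which proves the claim.

(B) Let $\Omega_m$ be the event that $Y_{b,i}=Y_{b,i}'$ for all blocks that occur in active windows. In the polynomial case, blocks of length $b$ occur only up to time $b^{1/\gamma}$. Summing over the block lengths $b=\lfloor m2^r\rfloor\ge\bl(m)$ gives
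\[
\eta_m\le\sum_bb^{1/\gamma-1}\beta(g_b+1)=O\Big(\sum_bb^{1/\gamma-1-a}\log^a(b+2)\Big)\to0 .
\]
Here we used that $1/\gamma<1+a$, that $\bl(m)\to\infty$, and that successive block lengths at least double. In the geometric case these blocks occur only up to time $\exp(b^{1/\gamma})$, and $\eta_m=O\big(\sum_b\exp\{b^{1/\gamma}-ab/\log(b+2)\}\big)\to0$.

(C) Let $\Omega_m$ be the event that the left-hand side of \eqref{sa} is at most $t^\xi\log t$ for all $t>m$. Then $\Pb(\Omega_m)\to1$. The vectors
\[
Y_{b,i}^*=\theta(F)+\frac{B(ib)-B((i-1)b+g_b)}{b-g_b},\qquad i\ge1,
\]
are i.i.d. Given $\G=\sigma(X,B)$, couple each $Y_{b,i}$ with $\mathcal N(Y_{b,i}^*,\sigma_b^2I_p)$, using independent uniform variables. The pairs $(Y_{b,i},Y_{b,i}')$ are conditionally independent, and so the $Y_{b,i}'$ are i.i.d.

An active window ending at $t$ has $t\le b^{1/\gamma}$ and, for large $m$, $b-g_b\ge b/2\ge t^\gamma/2$. The distance between $\mathcal N(x,\sigma^2I_p)$ and $\mathcal N(y,\sigma^2I_p)$ is at most $|x-y|/\sigma$. On $\Omega_m$, each entry therefore differs from its coupled version with conditional probability at most $\rho_b=O(b^{\xi/\gamma-1/2}\log^2b)$. The conditional probability that more than $\kappa_bn$ entries differ is at most $2^n\rho_b^{\kappa_bn}$. This is at most $2^{-n}$ for large $m$, because $b\ge m^\gamma$ and $\kappa_b\log\rho_b\to-\infty$.
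\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:poly}]
Let $R_u$, $u\in\Z$, be i.i.d.\ nonnegative integers with $\Pb(R_u\ge k)=k^{-1-a}/2$ for $k\ge1$. Let $e_t$ be i.i.d.\ uniform on $[-1,1]$ and independent of them. Define
\[
S_t=I\{R_u>t-u\text{ for some }u\le t\},\qquad Z_t(1)=e_t+S_t,\qquad Z_t(2)=e_t+1 .
\]
The means differ, since $\Pb(S_t=0)=\prod_{k\ge1}(1-k^{-1-a}/2)>0$. If the indices $u\le0$ are ignored in the definition of $S_t$, then $(Z_t(1))_{t\ge g}$ becomes independent of $(Z_t(1))_{t\le0}$. This modification has an effect with probability at most $\sum_{k>g}k^{-1-a}/2$. Hence $\beta(g)\le\sum_{k>g}k^{-1-a}=O(g^{-a})$.

Let $E_\nu=\{R_{\nu+1}\ge\ell,\ R_{\nu+2}<\ell,\dots,R_{\nu+\ell}<\ell\}$, so that $\Pb(E_\nu)\ge\ell^{-1-a}/4$. The series with a change after $\nu$ is independent of $E_\nu$, and on $E_\nu$ it coincides with $Z(1)$ up to time $\nu+\ell$. If $\tau^0$ denotes the rule applied to $Z(1)$, it follows that
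\[
\Pb(E_\nu)\,\Pb_\nu(\nu<\tau\le\nu+\ell)=\Pb\big(E_\nu\cap\{\nu<\tau^0\le\nu+\ell\}\big).
\]
The events on the right are disjoint. Indeed, if those with indices $\nu<\nu'$ both occurred, then $\nu+2\le\nu'+1\le\nu+\ell$, and we would have both $R_{\nu'+1}<\ell$ and $R_{\nu'+1}\ge\ell$. Summation over $\nu$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:fun}]
Independence, (A) and (B) are inherited, with the same constants, by $A_mZ_t+\mu_m$. The bounds in the proof of Proposition \ref{prop:dep} depend only on these constants, which gives Assumption \ref{A1}.

In all three cases $\E|\IF(Z_0)|^\chi<\infty$. For independent data the invariance principle is Donsker's theorem. It also holds for centered stationary sequences with a finite moment of order $\chi>2$ and $\sum_g\beta(g)^{1-2/\chi}<\infty$ [Herrndorf (1984), applied to linear combinations]. This series converges, because $a(1-2/\chi)>1$.

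Condition \eqref{rem} is trivial in case (i) and follows from the delta method in case (ii). In case (iii) we use two known facts. For continuous $F$ and $\beta(g)=O(g^{-a})$ with $a>1$, the empirical process converges weakly to a Gaussian process with continuous paths [Rio (2017), Chapter 7]. If $F$ has a positive derivative at the quantile, the quantile functional is Hadamard differentiable tangentially to the functions continuous at that point [van der Vaart (1998), Lemma 21.3]. The functional delta method gives \eqref{rem}.

This proves Assumption \ref{A2}, and hence \eqref{clt} for the first phase. For the mean, the variance and the quantile, equivariance shows that the estimation error of the second phase is the image of that of the first phase under a linear map tending to the identity. The correlation is a continuously differentiable function of the variance matrix near its true value, so this case follows from the mean value theorem.
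\end{proof}

\end{document}
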